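\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\ov}{\overline}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\bf A SHORT PROOF OF THE GIANT COMPONENT THEOREM\\
FOR THE VACANT SET OF RANDOM WALK ON A TORUS}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Benjamini and Sznitman proved that in high dimension, for small $u$ and large $N$, the set of sites of $(\Z/N\Z)^d$ missed by $uN^d$ steps of a random walk typically has exactly one component containing segments of length $c_0\log N$. This component comes within distance $N^\beta$ of every site and fills a fraction of the torus as close to one as desired. We give a short proof of their theorem, valid for all $d\ge5$. It rests on a single inequality for the number of targets hit by the walk, and the only estimate it quotes is the Gaussian upper bound for simple random walk on $\Z^d$. It uses no excursions, couplings, variance bounds or multiscale renormalization.
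\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Run a simple random walk for $uN^d$ steps on the $d$-dimensional discrete torus of side-length $N$, and delete the visited sites. What remains is called the vacant set. Benjamini and Sznitman \cite{BS} showed that for large $d$ and small $u$ it has a giant component, which can be recognized by the segments of logarithmic length that it contains. The purpose of this note is to derive every part of their theorem from one elementary hitting bound.

\medskip
We first fix the model and state the results. Let $d\ge3$ and $E=(\Z/N\Z)^d$. Under $P_x$, the process $(X_n)_{n\ge0}$ is simple random walk on $E$ started at $x$. Under $P$ the starting point is uniform, although any other initial law would do. We set $X_{[0,t]}=\{X_n;\,0\le n\le t\}$. Distances and diameters refer to the $\ell^\infty$-distance $|\cdot|_\infty$. With $e_1,\dots,e_d$ the canonical basis, a \emph{line} is a subset of $E$ of the form $x+\Z e_i$, a \emph{plane} is one of the form $x+\Z e_i+\Z e_j$ with $i\ne j$, and a \emph{segment of length $L$} is one of the form $x+\{0,\dots,L\}e_i$. Given $K>0$, we always write
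\[
L=[K\log N],
\]
where $[\,\cdot\,]$ is the integer part. Following \cite{BS}, we consider for $0<\beta<1$ and $t\ge0$ the events
\begin{align}
\cV_{K,\beta,t}=\{&\text{for all $x\in E$ and $1\le j\le d$, there is an integer $0\le m<N^\beta$}\label{V}\\
&\text{such that $x+\{m,\dots,m+L\}e_j$ does not meet $X_{[0,t]}$}\},\nonumber\\[1ex]
\cU_{K,t}=\{&\text{for each plane $F$, all connected subsets of $F\setminus X_{[0,t]}$ with}\label{U}\\
&\text{diameter at least $L$ lie in one component of $F\setminus X_{[0,t]}$}\},\nonumber
\end{align}
and $\cG_{K,\beta,t}=\cU_{K,t}\cap\cV_{K,\beta,t}$. Theorem \ref{thm:seg} states that for $d\ge3$, $K>0$ and $0<\beta<1$,
\begin{equation}\label{main1}
\lim_N P[\cV_{K,\beta,uN^d}]=1,\quad\text{for small $u>0$}.
\end{equation}
For $d\ge5$, Theorem \ref{thm:giant} provides a constant $K_0(d)$ such that for $K\ge K_0$ and $0<\beta<1$,
\begin{equation}\label{main2}
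\lim_N P[\cG_{K,\beta,uN^d}]=1,\quad\text{for small $u>0$},
\end{equation}
and shows that for large $N$, on the event $\cG_{K,\beta,uN^d}$,
\begin{equation}\label{main3}
\parbox{0.84\textwidth}{exactly one component $O$ of $E\setminus X_{[0,uN^d]}$ contains a segment of length $L$. It contains every connected vacant subset of a plane with diameter at least $L$, and each site of $E$ is within distance $N^\beta$ of $O$.}
\end{equation}
Finally, Theorem \ref{thm:vol} shows that for $d\ge5$, $K\ge K_0$ and $\beta,\gamma\in(0,1)$,
\begin{equation}\label{main4}
\lim_N P\big[\cG_{K,\beta,uN^d}\cap\{|O|\ge\gamma N^d\}\big]=1,\quad\text{for small $u>0$}.
\end{equation}
Here ``for small $u>0$'' means for all $u$ below a positive threshold that depends only on $d,K,\beta$ and, in (\ref{main4}), on $\gamma$.

\medskip
The statements (\ref{main1})--(\ref{main4}) make up the main theorem of \cite{BS}, see Theorem 1.2 and Corollaries 2.6 and 4.6 there. In that article (\ref{main1}) is proved for $d\ge4$, and the rest for $d\ge d_0$ and $K=c_0$. To define these constants, let $q(\nu)$ be the return probability of simple random walk on $\Z^\nu$, and
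\begin{equation}\label{mu}
\mu=49\Big(\frac2d+\Big(1-\frac2d\Big)q(d-2)\Big),\qquad c_0=\frac{8d}{\log(1/\mu)}\,.
\end{equation}
Then $d_0\ge5$ is the dimension from which on $\mu<1$; in particular $d_0>98$. We will see that $K_0\le c_0$ when $d\ge d_0$, so the theorem is recovered with its original constant. The side results of \cite{BS}, on the law of excursions, the density of the whole vacant set and the largest vacant ball, are not needed and are not treated here.

\medskip
Much has been learned since \cite{BS}. Windisch \cite{W} showed that (\ref{main2}) fails when $K$ is too small. Sznitman \cite{S} introduced random interlacements, which describe the walk locally. Their vacant set percolates for small $u$ in all dimensions $d\ge3$, by \cite{S,SS}, and R\'ath \cite{R} found a short proof of this fact. Teixeira and Windisch \cite{TW} coupled the walk with interlacements. They deduced that for small $u$ there is a macroscopic vacant component when $d\ge3$, and that all other components are of polylogarithmic size when $d\ge5$; see also \cite{DRS}. The sharp phase transition was established in \cite{DGRST}. These works answer questions that we do not address. The shortest route we know through them to a giant component on the torus combines \cite{R} with the coupling theorem of \cite{TW}, whose proof takes up most of that article, and with the ergodicity of interlacements. Moreover, the crossing bound of \cite{R} is stretched exponential, so it does not by itself reach the scale $K\log N$.

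\medskip
Let us explain the proof and where its ideas come from. Suppose we are given disjoint targets in $E$, far enough apart that a walk on $\Z^d$ would rarely pass from one to another. To bound the probability that more than $k$ of them are hit by time $t$, we discount time at rate $k/t$. This costs a factor $e$ per target. In exchange, the recurrence of the walk on $E$ only adds a term of order $t/(kN^d)$ to the Green function of $\Z^d$. The resulting bound is Proposition \ref{prop:hit}, and we draw three consequences from it.

\begin{itemize}
\item In a time of order $N^d/L$, the walk hits at most half of a large sparse family of segments. Repeating this a small multiple of $\log N$ times gives (\ref{main1}). This replaces the coupon-collector analysis of excursions in Section 1 of \cite{BS}.
\item Covering a subset of a plane whose points are at mutual distance at least $M$ costs a factor $\rho\le c(M^{2-d}+u)$ per point. A path sampled at spacing $M$ has only $8M$ choices per step, so a Peierls argument gives (\ref{main2}).
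\item The same Peierls count, applied to many paths at once, bounds the fraction of each plane that lies outside $O$ by $cM^2\rho+o(1)$. This gives (\ref{main4}), and replaces the total variation and covariance estimates in Sections 3 and 4 of \cite{BS}.
\end{itemize}

\noindent
The geometric plan, namely a Peierls argument in each plane followed by a gluing of planes along vacant segments, is that of \cite{BS}. Applying the strong Markov property at successive visits to new targets is an argument in the style of Khas'minskii's lemma. Versions of it appear in the proofs of Theorems 1.2 and 2.1 of \cite{BS}, of Theorem 2.4 of \cite{S}, and in Section 5 of \cite{R}. The last of these is closest to our Section 2, since it also plays the sparseness of the targets against the number of ways to choose them. Sampling a path at last exit times is a standard coarse-graining device, and the parity proof of Lemma \ref{lem:plane} follows Tim\'ar \cite{T}. Our contribution is the discounted form of the hitting bound, which works directly on the torus, together with the halving argument and the volume count.

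\medskip
Section 1 contains the hitting bound and the proof of (\ref{main1}). In Section 2 we construct the giant component, and in Section 3 we bound its volume from below. The letters $c,c'$ stand for positive constants that depend only on $d$ and may vary from line to line, whereas $c_1$ and $c_2$ keep their values.

\section{A hitting bound and vacant segments}

In this section we prove the inequality on which the whole article relies, and we use it to find vacant segments near every site.

\medskip
Let $p_n(v)$ be the probability that simple random walk on $\Z^d$, started at $0$, is at $v$ at time $n$. The one estimate we quote is the classical Gaussian upper bound, see for instance \cite{HS}:
\begin{equation}\label{gauss}
p_n(v)\le c\,n^{-d/2}\exp\{-c'|v|_\infty^2/n\},\quad\text{for $n\ge1$, $v\in\Z^d$}.
\end{equation}
Summing over $n$ gives, for $d\ge3$,
\begin{equation}\label{green}
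g(v)\stackrel{\rm def}{=}\sum_{n\ge1}p_n(v)\le c\,|v|_\infty^{2-d},\quad\text{for $v\ne0$}.
\end{equation}
For $x\in E$, let $\ov x$ be its representative in $(-N/2,N/2]^d$, so that $|\ov x|_\infty=|x|_\infty$. Then
\begin{equation}\label{torus}
P_x[X_n=y]\le p_n(\ov{y-x})+c_1N^{-d},\quad\text{for $n\ge1$, $x,y\in E$}.
\end{equation}
Indeed, with $v=\ov{y-x}$, the left-hand side equals $\sum_{w\in\Z^d}p_n(v+Nw)$. If $w\ne0$ and $\xi\in w+[-\frac12,\frac12]^d$, then $|v+Nw|_\infty\ge N|w|_\infty/2\ge N|\xi|_\infty/3$. By (\ref{gauss}), the terms with $w\ne0$ therefore add up to at most
\[
c\int_{\R^d}n^{-d/2}\exp\{-c'N^2|\xi|_\infty^2/n\}\,d\xi=c_1N^{-d}.
\]

\begin{proposition}\label{prop:hit} $(d\ge3)$

Let $A_1,\dots,A_m$ be disjoint non-empty subsets of $E$ with union $A$, and let $\delta$ satisfy
\begin{equation}\label{delta}
\sum_{y\in A\setminus A_i}g(\ov{y-x})\le\delta,\quad\text{for all $i$ and all $x\in A_i$}.
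\end{equation}
Then for $z\in E$, $t>0$ and any integer $k\ge1$,
\begin{equation}\label{hit}
P_z\big[X_{[0,t]}\text{ meets more than $k$ of the sets }A_i\big]\le\Big(e\,\delta+e\,c_1\,\frac{t\,|A|}{kN^d}\Big)^k.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $k<m$. Put $\lambda=k/t$, and let $H_i$ be the entrance time in $A\setminus A_i$. For $x\in A_i$, it follows from (\ref{torus}) and $\sum_{n\ge1}e^{-\lambda n}\le1/\lambda$ that
\[
\Ex_x[e^{-\lambda H_i}]\le\sum_{y\in A\setminus A_i}\,\sum_{n\ge1}e^{-\lambda n}P_x[X_n=y]\le\delta+\frac{c_1|A|}{\lambda N^d}\stackrel{\rm def}{=}a.
\]
For $0\le j\le k$, let $\tau_j$ be the first time by which the walk has met $j+1$ of the sets. If $j<k$ and $X_{\tau_j}\in A_i$, then $X_{\tau_{j+1}}\in A\setminus A_i$. The strong Markov property at $\tau_j$ thus gives $\Ex_z[e^{-\lambda\tau_{j+1}}]\le a\,\Ex_z[e^{-\lambda\tau_j}]$. Hence $P_z[\tau_k\le t]\le e^{\lambda t}a^k=(ea)^k$, which is (\ref{hit}).
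\end{proof}

For segments of length $L$ and $t=uN^d$, the right-hand side of (\ref{hit}) exceeds one when $N$ is large. We therefore apply the bound over shorter time intervals and iterate.

\begin{theorem}\label{thm:seg} $(d\ge3)$

There is a constant $c_2>0$ such that for $K>0$, $0<\beta<1$ and $0<u\le c_2\beta/K$,
\[
\lim_N P[\cV_{K,\beta,uN^d}]=1.
\]
\end{theorem}

\begin{proof}
Throughout the proof $N$ is large. Fix $x\in E$ and $1\le j\le d$. Put $\ell=[N^{\beta/3}]$ and $D=[N^{\beta/2}]$, and consider the $\ell$ segments
\[
x+\{2iD,\dots,2iD+L\}e_j,\quad 0\le i<\ell.
\]
Since $L\le D$ and $2\ell D<N^\beta\le N/2$, they are at mutual distance at least $D$, and each of them has the form required in (\ref{V}). By (\ref{green}), every subfamily satisfies (\ref{delta}) with $\delta=c\,\ell(L+1)/D$. This tends to $0$, so we may assume that $e\delta\le1/4$. Set
\[
\epsilon=\frac1{12\,e\,c_1},\qquad t=\Big[\frac{\epsilon N^d}{L+1}\Big].
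\]
For a subfamily of $m\ge2$ segments, we apply (\ref{hit}) with $k=[m/2]\ge m/3$. The quantity in parentheses is at most $\frac14+3ec_1\epsilon=\frac12$, so that
\begin{equation}\label{half}
P_z\big[X_{[0,t]}\text{ meets more than half of the $m$ segments}\big]\le2^{-m/3},\quad\text{for all $z\in E$}.
\end{equation}

Let $Z_0=\ell$, and for $n\ge1$ let $Z_n$ be the number of our $\ell$ segments that do not meet $X_{[0,nt]}$. Put $J=[\frac\beta6\log_2N]$, so that $\ell\,2^{-J}\ge\frac12N^{\beta/6}$. For $0\le n<J$, the Markov property at time $nt$ and (\ref{half}), applied to the $Z_n$ surviving segments, give
\[
P\big[Z_n\ge\ell\,2^{-n},\ Z_{n+1}<\ell\,2^{-n-1}\big]\le2^{-N^{\beta/6}/6}.
\]
Hence $P[Z_J=0]\le J\,2^{-N^{\beta/6}/6}$. This bound still tends to $0$ after summation over the $dN^d$ choices of $x$ and $j$, so $P[\cV_{K,\beta,Jt}]\to1$. Finally, $Jt/N^d$ tends to $\epsilon\beta/(6K\log2)$, which is larger than $\epsilon\beta/(6K)$. The events (\ref{V}) decrease with time, and the claim follows with $c_2=\epsilon/6$.
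\end{proof}

\section{Visited clusters in planes and the giant component}

We now show that the trace of the walk on any plane consists of small clusters, and we deduce (\ref{main2}) and (\ref{main3}). The main step is Proposition \ref{prop:count}, which will also yield the volume estimate in the next section.

\medskip
From here on $d\ge5$, $u>0$ and $\cI=X_{[0,uN^d]}$. A set is called \emph{$M$-separated} if its points are at mutual distance at least $M$. We view $\Z^2$ as a coordinate plane of $\Z^d$, and for an integer $M\ge1$ we define
\begin{equation}\label{rho}
\delta_M=\sup_B\sum_{v\in B\setminus\{0\}}g(v),\qquad\rho=\rho(M,u)=e\,\delta_M+2e\,c_1u,
\end{equation}
where $B$ runs over the $M$-separated subsets of $\Z^2$ that contain $0$. For $j\ge1$, such a set has at most $cj$ points with $jM\le|v|_\infty<(j+1)M$. By (\ref{green}), $\delta_M\le c\sum_{j\ge1}j\,(jM)^{2-d}$, and since $d\ge5$,
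\begin{equation}\label{rhobound}
\rho\le c\,(M^{2-d}+u).
\end{equation}
Proposition \ref{prop:hit} implies that
\begin{equation}\label{cover}
P[A\subseteq\cI]\le\rho^{|A|-1},\quad\text{for every non-empty $M$-separated subset $A$ of a plane}.
\end{equation}
Indeed, for $x\in A$ the points $\ov{y-x}$, $y\in A$, form an $M$-separated subset of a coordinate plane of $\Z^d$, and this subset contains $0$. So the singletons of $A$ satisfy (\ref{delta}) with $\delta=\delta_M$. When $|A|\ge2$ we use (\ref{hit}) with $t=uN^d$ and $k=|A|-1\ge|A|/2$, and when $|A|=1$ there is nothing to prove.

\medskip
A \emph{$\star$-path} is a sequence of sites in which consecutive sites are at $|\cdot|_\infty$-distance one, and $\star$-components are defined accordingly. Without the star, paths and components refer to nearest neighbors. For a plane $F$ and $y\in F\cap\cI$, let
\[
r_F(y)=\max\{|y'-y|_\infty;\ \text{$y'$ is in the $\star$-component of $y$ in $F\cap\cI$}\}.
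\]
Given $M$ and an integer $n\ge0$, we let
\begin{equation}\label{Y}
\parbox{0.8\textwidth}{$Y_{F,n}$ be a $(2n+1)M$-separated subset of $\{y\in F\cap\cI;\ r_F(y)\ge nM\}$ of the largest possible cardinality.}
\end{equation}

\begin{proposition}\label{prop:count} $(d\ge5)$

For any plane $F$ and integers $M\ge1$, $n\ge0$, $m\ge1$,
\begin{equation}\label{count}
P\big[|Y_{F,n}|\ge m\big]\le\frac1\rho\binom{N^2}{m}\big(\rho\,(8M\rho)^n\big)^m.
\end{equation}
\end{proposition}

\begin{proof}
Call \emph{chain} a sequence $y_0,\dots,y_n$ in $F$ such that $|y_{j+1}-y_j|_\infty=M$ for $j<n$, and $|y_i-y_j|_\infty\ge M$ for $i\ne j$. At most $(8M)^n$ chains start at a given site.

If $r_F(y)\ge nM$, then some chain starting at $y$ is contained in $\cI$. To see this, take a $\star$-path in $F\cap\cI$ from $y_0=y$ to a site $y'$ with $|y'-y|_\infty\ge nM$. Suppose that $y_0,\dots,y_j$ have been chosen along the path, with $j<n$. Then $|y_j-y|_\infty\le jM$, so $|y'-y_j|_\infty\ge M$. We can thus define $y_{j+1}$ as the site that follows the last visit of the path to $\{x;\,|x-y_j|_\infty<M\}$. It is at distance exactly $M$ from $y_j$, and the rest of the path stays at distance at least $M$ from $y_j$. This produces a chain.

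A chain stays within distance $nM$ of its starting point. So if $|Y_{F,n}|\ge m$, then $\cI$ contains $m$ chains whose union is an $M$-separated set of $(n+1)m$ sites. There are at most $\binom{N^2}{m}(8M)^{nm}$ such families of chains. By (\ref{cover}), each is contained in $\cI$ with probability at most $\rho^{(n+1)m-1}$, and (\ref{count}) follows.
\end{proof}

To pass from visited clusters to vacant ones we need a standard form of planar duality, which we prove for completeness. For a finite non-empty $S\subseteq\Z^2$, let $Q(S)$ be the smallest product of two integer intervals that contains $S$. It has the same diameter as $S$.

\begin{lemma}\label{lem:plane}
Let $I\subseteq\Z^2$ have only finite $\star$-components. Let $A,A'$ be non-empty connected subsets of $\Z^2\setminus I$, neither of which is contained in $Q(S)$ for any $\star$-component $S$ of $I$. Then $A$ and $A'$ lie in the same component of $\Z^2\setminus I$.
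\end{lemma}

\begin{proof}
Let $V$ be the component containing $A$, and suppose that $A'\cap V=\emptyset$. An edge with exactly one endpoint in $V$ has its other endpoint in some $\star$-component $S$ of $I$; call it an $S$-edge. A unit square has an even number of edges with exactly one endpoint in $V$, and its corners meet at most one $S$. So for each $S$ it has an even number of $S$-edges. The same is then true of every closed path, which is a sum of unit squares modulo $2$.

Take a path in $\Z^2$ from some $a\in A$ to some $a'\in A'$. It starts in $V$ and ends outside $V$, so for some $S$ it uses an odd number of $S$-edges. Then so does every path from $a$ to $a'$, and all these paths meet $S$. This is impossible, because $A\cup(\Z^2\setminus Q(S))\cup A'$ is connected and avoids $S$.
\end{proof}

\begin{lemma}\label{lem:lift} $(1\le L\le N/2)$

Let $F$ be a plane such that $r_F(y)<L$ for all $y\in F\cap\cI$, and let $O_F$ be a component of $F\setminus\cI$ that contains a segment of length $L$. Then
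\begin{align}
&\text{$O_F$ contains every connected subset of $F\setminus\cI$ with diameter at least $L$,}\label{lift1}\\
&\text{for each $x\in F\setminus O_F$ there is a $y\in F\cap\cI$ with $|x-y|_\infty\le r_F(y)$.}\label{lift2}
\end{align}
\end{lemma}

\begin{proof}
Let $\pi:\Z^2\to F$ be a natural covering map, and $I=\pi^{-1}(F\cap\cI)$. The map $\pi$ does not increase distances, and it preserves those that are at most $N/2$. Let $S$ be a $\star$-component of $I$ and $v\in S$. No $\star$-path in $I$ from $v$ can end at distance exactly $r_F(\pi(v))+1\le L$ from $v$, since its projection would contradict the definition of $r_F$. Therefore $S$ is finite, and
\begin{equation}\label{box}
Q(S)\subseteq\{w\in\Z^2;\ |w-v|_\infty\le r_F(\pi(v))\},\quad\text{for every $v\in S$}.
\end{equation}
In particular $S$ and $Q(S)$ have diameter less than $L$.

We apply Lemma \ref{lem:plane} with $A$ a lift of the segment contained in $O_F$, and project the resulting connection back to $F$. For (\ref{lift1}), we take for $A'$ a lift of a path in the given set whose endpoints are at distance at least $L$. For (\ref{lift2}), suppose that $x\in F$ satisfies $|x-y|_\infty>r_F(y)$ for all $y\in F\cap\cI$. By (\ref{box}), a lift $w$ of $x$ belongs to no $Q(S)$, and in particular $w\notin I$. Taking $A'=\{w\}$ shows that $x\in O_F$.
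\end{proof}

We introduce the event
\begin{equation}\label{R}
\cR_{K,u}=\{r_F(y)<L\text{ for every plane $F$ and every }y\in F\cap\cI\}.
\end{equation}

\begin{theorem}\label{thm:giant} $(d\ge5)$

There is a constant $K_0=K_0(d)$, with $K_0\le c_0$ when $d\ge d_0$, such that for $K\ge K_0$ and $0<\beta<1$,
\begin{equation}\label{RV}
\lim_NP[\cR_{K,u}\cap\cV_{K,\beta,uN^d}]=1,\quad\text{for small $u>0$}.
\end{equation}
When $1\le L\le N/2$, the event in {\rm(\ref{RV})} is contained in $\cG_{K,\beta,uN^d}$, and {\rm(\ref{main3})} holds on $\cG_{K,\beta,uN^d}$. In particular {\rm(\ref{main2})} holds.
\end{theorem}

\begin{proof}
There are $\binom d2N^{d-2}$ planes. So (\ref{count}), with $m=1$ and $n=[L/M]$, gives
\begin{equation}\label{Rc}
P[\cR_{K,u}^c]\le\binom d2N^d\,(8M\rho)^{[L/M]}.
\end{equation}
By (\ref{rhobound}) we can fix $M=M(d)$ so that $8M\rho\le1/e$ for small $u$. The right-hand side of (\ref{Rc}) then tends to $0$ for all $K\ge(d+1)M$.

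When $d\ge d_0$ we can also use $M=1$. Simple random walk on $\Z^d$ started in $\Z^2$ visits $\Z^2$ at some positive time with probability $\frac2d+(1-\frac2d)q(d-2)=\mu/49$, cf.\ (\ref{mu}). The expected number of such visits is therefore $\mu/(49-\mu)$, and hence $\delta_1\le\mu/48$. Since $8e<48$, we get $8\rho\le\mu$ for small $u$. For $K\ge c_0$, the right-hand side of (\ref{Rc}) is then at most $cN^d\mu^{c_0\log N}=cN^{-7d}$.

We take $K_0=c_0$ if $d\ge d_0$, and $K_0=(d+1)M(d)$ otherwise. Together with Theorem \ref{thm:seg}, this proves (\ref{RV}).

\medskip
On $\cV_{K,\beta,uN^d}$, every line, and hence every plane, contains a vacant segment of length $L$. So (\ref{lift1}) shows that the event in (\ref{RV}) is contained in $\cG_{K,\beta,uN^d}$.

Now assume that $\cG_{K,\beta,uN^d}$ occurs, and choose a vacant segment of length $L$ in each line. If two lines lie in a common plane, their segments are connected in the vacant set, by (\ref{U}). This applies to two lines through the same site, and to two parallel lines through neighboring sites. One can go from any line to any other by such moves, so all the chosen segments lie in one component $O$. Each plane contains a chosen segment. Thus, by (\ref{U}), $O$ contains every connected vacant subset of a plane with diameter at least $L$, and in particular every vacant segment of length $L$. By (\ref{V}), each site is within distance $N^\beta$ of such a segment. This proves (\ref{main3}).
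\end{proof}

\section{Volume of the giant component}

It remains to prove (\ref{main4}). By (\ref{lift2}), a site that is not in $O$ is close to a visited cluster, on the scale of that cluster. Proposition \ref{prop:count} bounds the number of separated clusters at each scale, and it does so strongly enough to treat all planes at once.

\begin{theorem}\label{thm:vol} $(d\ge5,\ K\ge K_0)$

For $\beta,\gamma\in(0,1)$ and small $u>0$,
\begin{equation}\label{vol}
\lim_NP\big[\cG_{K,\beta,uN^d}\cap\{|O\cap F|\ge\gamma N^2\text{ for every plane }F\}\big]=1.
\end{equation}
Since $E$ is a disjoint union of $N^{d-2}$ planes, {\rm(\ref{main4})} follows.
\end{theorem}

\begin{proof}
By (\ref{rhobound}), $M^2\rho\le c\,(M^{4-d}+M^2u)$. We can therefore fix $M=M(d,\gamma)$ so that for small $u$,
\begin{equation}\label{choice}
M^2\rho\le\frac{1-\gamma}{3000},\quad\text{and in particular}\quad8M\rho\le\frac12.
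\end{equation}
The event $\cR_{K,u}$ does not involve $M$, so this new choice does not affect (\ref{RV}). We fix any $u>0$ small enough for both (\ref{choice}) and (\ref{RV}) to hold. Then $\rho$ is a positive number that does not depend on $N$.

Put $m_n=\lceil6\rho\,2^{-n}N^2\rceil+N$. From (\ref{count}) and the inequality $\binom{N^2}{m}\le(eN^2/m)^m$, we obtain
\[
P\big[|Y_{F,n}|\ge m_n\big]\le\frac1\rho\Big(\frac{e\rho\,2^{-n}N^2}{m_n}\Big)^{m_n}\le\frac{2^{-N}}\rho\,.
\]
By a union bound, with probability tending to one,
\begin{equation}\label{few}
|Y_{F,n}|\le6\rho\,2^{-n}N^2+N,\quad\text{for all planes $F$ and all $0\le n<L$}.
\end{equation}

Assume that $N$ is large, and that (\ref{few}) and the event in (\ref{RV}) both occur. Then $\cG_{K,\beta,uN^d}$ occurs, and Lemma \ref{lem:lift} applies to every plane $F$, with $O_F\subseteq O$. Let $x\in F\setminus O$, take $y$ as in (\ref{lift2}), and put $n=[r_F(y)/M]<L$. Then $|x-y|_\infty<(n+1)M$. By the maximality in (\ref{Y}), $y$ is at distance less than $(2n+1)M$ from some point of $Y_{F,n}$. So $x$ is at distance less than $3(n+1)M$ from that point. Since $\sum_{n\ge0}(n+1)^22^{-n}=12$, we conclude that
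\[
|F\setminus O|\le\sum_{0\le n<L}36(n+1)^2M^2\,|Y_{F,n}|\le2592\,M^2\rho\,N^2+36M^2L^3N.
\]
By (\ref{choice}), this is at most $(1-\gamma)N^2$ for large $N$, and (\ref{vol}) follows.
\end{proof}

\begin{remark}
The assumption $d\ge5$ serves two purposes. It makes the Green function summable over a plane, which gives (\ref{rhobound}), and it makes $M^2\delta_M$ small for large $M$, which gives (\ref{choice}). We make no claim about (\ref{main2}) or (\ref{main4}) when $d=3$ or $4$. As in \cite{BS}, the argument does not rule out other components of small but macroscopic volume; for this we refer to \cite{TW}.
\end{remark}

\end{document}
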